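# Bottlenecks of Apollonian networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic flow capacity and Cheeger constant of a family of Apollonian networks that contains both the deterministic and the random one. For each member there is an exponent $z$ such that, with $N$ sites, the maximum flow between two corners divided by $N^z$ and the Cheeger constant divided by $N^{z-1}$ converge almost surely to finite positive limits. In the deterministic network the flow is as large as the degrees of the corners allow. With any amount of disorder it is smaller by a power of $N$. For the random Apollonian network we prove $1/5\le z<0.49$, which disproves the conjecture of Frieze and Tsourakakis that its Cheeger constant is of order $N^{-1/2}$. Implications for road and supply systems are pointed out.

PACS numbers: 89.75.Hc, 89.75.Da, 02.50.Cw, 05.50.+q

Degrees and distances describe only part of the ability of a network to carry traffic [1]. When each bond has a finite capacity, transport is limited by the smallest sets of bonds that separate large regions. These bottlenecks also measure how vulnerable the network is to deliberate damage.

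Apollonian networks are a natural setting for this question. They were introduced by Andrade, Herrmann, Andrade and da Silva [2], and independently by Doye and Massen [3], as planar, space-filling graphs that are both scale-free and small worlds. Ref. [2] proposed them as models of roads and supply lines. It found numerically that the electrical conductance between two corners grows as $N^{0.45}$, and it expected similar laws, with other exponents, for other topologies. Random versions followed [4,5]. For the deterministic network, the mean distance [6] and the spectral dimension [7] are now known exactly. For the random one, there are rigorous results on typical distances [8], the diameter [9], the longest path [9,10] and the largest degrees [11].

Much less is known about bottlenecks. Frieze and Tsourakakis [11] noted that the Cheeger constant of the random network, which they call its conductance, is $O(N^{-1/2})$. They conjectured that this order is exact, and to our knowledge their bound has not been improved. In this letter we show that the true order is a smaller power of $N$. We obtain almost sure asymptotics for the whole family of Ref. [5], which interpolates between the random network and that of Ref. [2].

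To define the family, start from a triangle $P_1P_2P_3$. *Filling* a triangle means placing a site in it and joining this site to the three corners, which creates three *children*. Unfilled triangles are called *faces*. Each triangle is filled after an independent waiting time $\tau$, counted from its creation.

For $0<q\le1$, time is an integer and $\mathbb P(\tau>t)=(1-q)^t$. Thus $q=1$ gives the network of Ref. [2]. By $q=0$ we denote the continuous-time model with $\mathbb P(\tau>t)=e^{-t}$. It fills a uniformly chosen face at each step, so it is the random Apollonian network [4].

Let $A_t$ be the network at time $t$, with $M_t$ faces and $N=(M_t+5)/2$ sites. We set

$$
e^{\alpha}=1+2q,\qquad e^{\delta}=1+q,\qquad e^{-\beta}=1-q, \tag{1}
$$

and $(\alpha,\delta,\beta)=(2,1,1)$ for $q=0$. Then $\mathbb P(\tau>t)=e^{-\beta t}$ and $3\,\mathbb Ee^{-\alpha\tau}=1$. The martingale $e^{-\alpha t}M_t$ has bounded moments of every order and converges almost surely to a positive limit $M_\infty$ [12]. The number of faces at a corner is a branching process with mean $e^{\delta t}$. The degree exponent is $\gamma=1+\alpha/\delta$ [4,5], and corner degrees grow as $N^{1/(\gamma-1)}$.

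Let $F$ be the maximum flow from $P_1$ to $P_2$ when every bond has capacity one. The Cheeger constant is

$$
h=\min_S\frac{e(S)}{\min(\operatorname{vol}S,\operatorname{vol}S^c)},
$$

where $S$ runs over the nonempty proper sets of sites, $e(S)$ counts the bonds leaving $S$, and $\operatorname{vol}S$ is the sum of the degrees in $S$. Our result is the following. *For every $q\in[0,1]$ there is an exponent $z=z(q)>0$ such that, almost surely,*

$$
\frac{F}{N^{z}}\to F_\infty,\qquad \frac{h}{N^{z-1}}\to h_\infty,\qquad 0<F_\infty,\ h_\infty<\infty. \tag{2}
$$

*One has $z(1)=\ln2/\ln3=1/(\gamma-1)$. For $q<1$ the limit $F_\infty$ is not constant, and*

$$
z(q)<\frac1{\gamma-1},\qquad\qquad \frac15\le z(0)<0.49. \tag{3}
$$

The proof adapts several known ideas. We pair submultiplicative and supermultiplicative estimates, as Barlow and Bass did for resistances [13]. We use the variance bound of Kesten [14] and a resampling argument in the spirit of van den Berg and Kesten [15]. Convergence comes from improving an optimal comparison constant, the strategy of Gwynne and Miller [16]. Below, $C$ and $c$ are positive constants that depend only on $q$.

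First we turn cuts into shortest paths. Let $T$ be any finite network obtained by fillings. A *crossing around $P_j$* is a sequence of distinct faces, consecutive ones sharing a bond, that enters $T$ through one outer side at $P_j$ and leaves through the other. Let $n_j(T)$ be the least number of faces in such a crossing, and let $\ell(T)=\min_jn_j(T)$. We write $n(\Delta,P)$ for the same quantity computed inside a triangle $\Delta$, around its corner $P$.

Color the sites with two colors, and call a triangle *mixed* if its corners are not all alike. A mixed face has exactly two bichromatic bonds. So if $P_j$ differs from the other two corners, the mixed faces contain a crossing around $P_j$. Conversely, by the Jordan curve theorem, every crossing around $P_j$ is the set of mixed faces of such a coloring. Hence $n_j$ is the least possible number of mixed faces. The number of bichromatic bonds equals the number of mixed faces, plus one if the outer triangle is mixed. The max-flow min-cut theorem therefore gives $F=1+\min(n_1,n_2)$.

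Let $T_t$ be obtained by letting the faces of $T$ grow independently for a time $t$. Since waiting times have no memory, $A_{s+t}$ given $A_s$ is distributed as $(A_s)_t$. A face $f$ of $T$ is bounded by only three bonds, so a crossing of $T_t$ visits it at most once. Thus

$$
n_1(T_t)=\min_\Gamma\sum_{f\in\Gamma}n\big(f,P(f,\Gamma)\big). \tag{4}
$$

Here $\Gamma$ runs over the crossings of $T$ around $P_1$, and $P(f,\Gamma)$ is the corner of $f$ between the bonds by which $\Gamma$ enters and leaves. Each face thus carries three exchangeable weights, and different faces are independent and identically distributed.

In particular, let $v$ be the first inserted site and $\Delta_i$ the child not containing $P_i$. Once $v$ is present,

$$
n_1=\min\{\,n(\Delta_2,P_1)+n(\Delta_3,P_1),\ \ n(\Delta_1,v)+n(\Delta_2,P_3)+n(\Delta_3,P_2)\,\}. \tag{5}
$$

For $q=1$ this gives $n_j(A_t)=2^t$. Until we turn to $h$, we assume $q<1$.

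We shall use one counting estimate repeatedly. Suppose that the faces of $T$ are independently *bad* with probability at most $1/144$. There are at most $2^k$ crossings around $P_1$ with $k$ faces. Each has at least half of its faces bad with probability at most $2^k144^{-k/2}=6^{-k}$. Let $k_*$ be the largest length of such a crossing, or zero if there is none. Summing $3^{-k}$ and $k3^{-k}$ gives

$$
\mathbb P(k_*=0)\ge\tfrac12,\qquad \mathbb Ek_*\le1. \tag{6}
$$

Next we identify the exponent. Put $g(t)=\mathbb En_1(A_t)$. Using a shortest crossing of $T$ in (4) gives $\mathbb En_1(T_t)\le n_1(T)g(t)$, and hence $g(s+t)\le g(s)g(t)$. By Fekete's lemma,

$$
\kappa=\lim_{t\to\infty}\frac{\ln g(t)}t\quad\text{exists, and}\quad g(t)\ge e^{\kappa t}.
$$

We define $z=\kappa/\alpha$.

The faces at $P_1$ form a crossing, so $g(t)\le e^{\delta t}$. Suppose that, after $v$ is inserted, the only fillings are three successive ones along the bond $P_1v$ inside $\Delta_2$. Then $P_1$ lies in five faces, while the second route in (5) has at most four. This event has positive probability, so $g(t)<e^{\delta t}$ for some $t$. Therefore $\kappa<\delta$, which is the first inequality in (3).

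A lower bound comes from the resistor model. Give each face a unit resistor along each of its sides. Let $R_t(I)$ be the power dissipated when currents $I=(I_1,I_2,I_3)$ of zero sum are injected at the corners. By symmetry, $\mathbb ER_t=r(t)R_0$ for a scalar $r(t)$. Route the current as in $A_s$, and then optimally inside each face. Thomson's principle gives $r(s+t)\le r(s)r(t)$.

By the star-triangle transformation, the first filling multiplies $R_0$ by $3/5$, and later fillings only decrease the power. Thus $r(t)\le(1-2q/5)^t$ for $q>0$. For $q=0$, taking short time steps gives $r(t)\le e^{-2t/5}$. The conductance $1/R_t(1,-1,0)$ is at most that of a cut, namely $2n_1$. Jensen's inequality yields $g(t)\ge c/r(t)$. Consequently $\kappa>0$, and $z(0)\ge1/5$.

We now show that $e^{\kappa t}$ is the exact scale of the crossings. Write $X_t(j)=e^{-\kappa t}n_j(A_t)$. We claim that

$$
1\le\mathbb EX_t(j)\le C,\qquad \mathbb EX_t(j)^2\le C,\qquad \lim_{y\downarrow0}\ \sup_t\ \mathbb P\big(\min_jX_t(j)\le y\big)=0. \tag{7}
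$$

Put $\nu=3\kappa/4$. For $K\ge1$, call a time $t$ *$K$-regular* if $g(t')\le Kg(t)e^{-\nu(t-t')}$ for all $t'\le t$. Let $V(t)=\mathbb En_1(A_t)^2$. Using a shortest crossing of $A_s$ in (4), we get

$$
V(s+t')\le g(s)V(t')+V(s)g(t')^2.
$$

Fix $s$ with $g(s)\le e^{2\nu s}/2$, which is possible because $2\nu>\kappa$. Let $t$ be $K$-regular, and put $H=Kg(t)e^{-\nu t}\ge1$. The function $\tilde V(t')=e^{-2\nu t'}V(t')$ is at most $V(s)$ for $t'<s$. For $s\le t'\le t$ it satisfies $\tilde V(t')\le\tilde V(t'-s)/2+V(s)H^2$. By induction,

$$
V(t)\le2V(s)K^2g(t)^2. \tag{8}
$$

The Paley–Zygmund inequality now gives $\mathbb P(n_1(A_t)\ge g(t)/2)\ge c/K^2$.

This probability must be raised close to one. Call an outer side of $A_t$ *strong* if every crossing ending on it has at least $g(t)/4$ faces. Joining crossings shows that $n_1\le n_2+n_3$. So if $n_1\ge g(t)/2$, one of the two sides at $P_1$ is strong. By symmetry, each side is strong with probability at least $c/K^2$.

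In $A_u$, let $v_1,v_2,\dots$ be the sites inserted successively along the side $P_1P_2$, and put $v_0=P_3$. To the bond $P_av_i$, for $a=1,2$, assign the adjacent face inside the triangle $P_av_iv_{i-1}$. These faces are distinct, and we let each grow for a time $t$. Every crossing around $P_1$ or $P_2$ meets each path $P_1v_iP_2$. If both bonds of one such path are strong in their assigned faces, (4) gives $n_1,n_2\ge g(t)/4$ in $A_{u+t}$.

The paths succeed independently, and their number tends to infinity with $u$. The same argument applies along $P_1P_3$. Hence for every $\varepsilon>0$ there is $u=u(\varepsilon,K)>0$ such that

$$
\mathbb P\big(\ell(A_{t+u})<g(t)/4\big)\le\varepsilon\qquad\text{for all $K$-regular }t. \tag{9}
$$

Take $K=1$ and $\varepsilon=1/144$, and let $t$ be $1$-regular. By (4), (6) and (9), $\mathbb En_1(T_{t+u})\ge n_1(T)g(t)/16$ for every $T$. Iterating gives $g(i(t+u))\ge(g(t)/16)^i$, so $g(t)\le16e^{\kappa(t+u)}$.

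For an arbitrary $t$, let $t_*$ maximize $g(t')e^{-\nu t'}$ on $[0,t]$. Then $t_*$ is $1$-regular, and $g(t)\le g(t_*)e^{\nu(t-t_*)}\le Ce^{\kappa t}$. Since also $g(t)\ge e^{\kappa t}$, all times are $K$-regular for a single $K$. Equations (8) and (9), together with $\ell\ge1$, now prove (7).

We proceed to convergence. Fix $b>0$ with $\mathbb P(\min_jX_t(j)\le b)\le1/144$ for all $t$, and define

$$
m_t(T)=e^{-\kappa t}\,\mathbb En_1(T_t).
$$

Rescale the weights in (4) by $e^{-\kappa t}$, so that each face $f$ carries a copy $X^f_t$ of $X_t$. Call $f$ bad if one of its weights is at most $b$. An optimal crossing $\Gamma$ of total weight $L$ has at most $k_*+2L/b$ faces. By (6) and (7),

$$
\tfrac b4\,n_1(T)\le m_t(T)\le Cn_1(T),\qquad \mathbb E|\Gamma|\le Cn_1(T). \tag{10}
$$

Resampling one face can increase $L$ only if that face lies on $\Gamma$, and then by at most its largest new weight. The Efron–Stein inequality [17] bounds the variance by the sum of the mean squares of these increases. Therefore $\operatorname{Var}L\le C\,\mathbb E|\Gamma|\le Cn_1(T)$. Taking $T=A_s$, we obtain

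$$
\mathbb E\big|X_{s+t}(1)-e^{-\kappa s}m_t(A_s)\big|\le Ce^{-\kappa s/2}. \tag{11}
$$

For any two times, in either order, let

$$
\rho(t,t')=\sup_T\frac{m_{t'}(T)}{m_t(T)}.
$$

By (10), $\rho$ is bounded by a constant $C_0$. The identity $m_{s+t}(T)=e^{-\kappa s}\mathbb Em_t(T_s)$ shows that $\rho(t+s,t'+s)\le\rho(t,t')$. Moreover $\rho\ge1$. Otherwise $\mathbb EX_t(1)$ would decay or grow geometrically along a progression of step $|t-t'|$, contrary to (7). Our aim is to prove that

$$
\rho(t,t')\to1\qquad\text{as }\min(t,t')\to\infty. \tag{12}
$$

The tool is a comparison inequality. For $0<\lambda\le C_0$ and $d\ge0$, let

$$
\xi=\max_j\big(X_{t'}(j)-\lambda X_t(j)\big)_+ .
$$

Let $\mathcal E$ be the event that $X_t(j)<b$ and $X_{t'}(j)\le\lambda X_t(j)-d$ for all three $j$. *For each $\theta\in(0,b]$ there are $K_\theta$ and $t_\theta$ such that, whenever $t\ge t_\theta$,*

$$
\rho(t,t')\le\lambda+C\theta+K_\theta\,\mathbb E\xi-c\,d\,\mathbb P(\mathcal E). \tag{13}
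$$

To prove this, fix $T$ and grow each face once, observing it at both times $t$ and $t'$. Set the weights $X_t^f$ to zero whenever all three are below $\theta$. For large $t$ this happens with probability at least some $p_\theta>0$. Indeed, an initial wait of length $u$ has probability $e^{-\beta u}$ and multiplies the weights by $e^{-\kappa u}$.

Let $\Gamma$ be the optimal crossing for the modified weights, with ties broken in a fixed order. Only bad faces were modified, so $\mathbb E|\Gamma|\le Cn_1(T)$ still holds. Evaluating the time-$t'$ weights on $\Gamma$ gives

$$
m_{t'}(T)\le\lambda m_t(T)+\lambda\theta\,\mathbb E|\Gamma|+\mathbb E\sum_{f\in\Gamma}\xi_f-d\,\mathbb E\sum_{f\in\Gamma}\mathbf 1_{\mathcal E_f}. \tag{14}
$$

Let $J_f$ indicate that $f$ would lie on the optimal crossing if its weights were zero. It depends only on the other faces. We have $\mathbf 1_{f\in\Gamma}\le J_f$ and $\mathbb P(f\in\Gamma)\ge p_\theta\mathbb EJ_f$. The first sum in (14) therefore has mean at most $\mathbb E\xi\,\mathbb E|\Gamma|/p_\theta$.

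If $f\in\Gamma$ is not bad and we resample it into $\mathcal E$, all its weights strictly decrease, so it stays on the optimal crossing. Thus

$$
\mathbb P(f\in\Gamma,\ \mathcal E_f)\ge\mathbb P(\mathcal E)\,\mathbb P(f\in\Gamma,\ f\text{ not bad}).
$$

By (6), the second sum in (14) has mean at least $\mathbb P(\mathcal E)n_1(T)/4$. Dividing (14) by $m_t(T)$ and using (10) proves (13).

Now fix $\varepsilon>0$ and suppose that $\lambda=\rho(t,t')\ge1+\varepsilon$. We show that a bounded shift of both times lowers $\rho$ by a definite amount. The constants chosen in this step depend only on $\varepsilon$ and $q$. Since $m_{t'}\le\lambda m_t$, equation (11) gives

$$
\mathbb E\max_j\big(X_{t'+s}(j)-\lambda X_{t+s}(j)\big)_+\le Ce^{-\kappa s/2}. \tag{15}
$$

Apply (13) to the reversed pair $(t'+s,t+s)$, with $1/\lambda$ in place of $\lambda$, with $d=0$, and with $C\theta\le\varepsilon/(2+2\varepsilon)$. Its left side is at least one. So, by symmetry, $\mathbb E(\lambda X_{t+s}(1)-X_{t'+s}(1))_+$ is bounded away from zero for all large $s$.

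Abbreviate $x=X_{t+s}$ and $x'=X_{t'+s}$. The Paley–Zygmund inequality, (7) and (15) provide constants $d_0,b_0,B,p_0>0$ such that, for all large $s$, the following hold together with probability at least $p_0$:

$$
x'(1)\le\lambda x(1)-4d_0,\qquad x'(2)\le\lambda x(2)+d_0,\qquad x\in[b_0,B]^3. \tag{16}
$$

Divide $[b_0,B]^3$ into cubes of side at most $b_0/2$. For one of them, the probability that (16) holds with $x$ in that cube is at least a constant $p_1>0$.

This is a gain in one direction, whereas $\mathcal E$ requires a gain in all three. Choose an integer $u\ge1$ with $2Be^{-\kappa u}<b$. With positive probability, $A_u$ has exactly three faces. Order their corners as $(P_1,P_2,v)$, $(P_2,P_3,v)$ and $(P_3,P_1,v)$. With conditional probability at least $p_1^3$, all three faces satisfy (16) with $x$ in the chosen cube.

On this event, consider the two routes in (5) at time $t+s+u$. Around each corner, the first route has weight $x(1)+x(2)$ and the second has weight $x(1)+x(2)+x(3)$, with the terms taken from different children. Corresponding terms differ by at most $b_0/2$, and $x(3)\ge b_0$, so the first route is optimal. Evaluating the same route at time $t'+s+u$ and using (16), we find that $\mathcal E$ holds at the times $(t+s+u,\,t'+s+u)$ with $d=3d_0e^{-\kappa u}$.

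Hence $d\,\mathbb P(\mathcal E)$ has a positive lower bound independent of $s$. In (13), choose a new $\theta$ small enough, and then $s$ large enough that (15) makes $K_\theta\mathbb E\xi$ small. We obtain

$$
\rho(t+s+u,\ t'+s+u)\le\rho(t,t')-\varepsilon',
$$

where $s$, $u$ and $\varepsilon'>0$ depend only on $\varepsilon$ and $q$. Since $1\le\rho\le C_0$, a bounded number of such shifts brings $\rho$ below $1+\varepsilon$. This proves (12).

By (12), $m_t(T)$ has a limit $m_\infty(T)$, and $m_t(T)/m_\infty(T)\to1$ uniformly in $T$. Also $m_\infty(T)=e^{-\kappa s}\mathbb Em_\infty(T_s)$. Thus $e^{-\kappa s}m_\infty(A_s)$ is a positive martingale, with an almost sure limit $W_1$.

Use (11), splitting the total time into two nearly equal parts. The Borel–Cantelli lemma gives $X_t(1)\to W_1$ almost surely along every arithmetic progression of times. For $q=0$, the monotonicity of $n_1(A_t)$ fills the gaps. By symmetry and (7),

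$$
X_t(j)\to W_j\in(0,\infty)\qquad\text{almost surely}. \tag{17}
$$

This proves the first limit in (2), with $F_\infty=(2/M_\infty)^z\min(W_1,W_2)$.

We now turn to the Cheeger constant. The difficulty is that $S$ may exploit rare regions deep in the network, so we need the lower tail of

$$
Y=\inf_te^{-\kappa t}\ell(A_t).
$$

By (17), $0<Y\le1$. Each route in (5) uses at least two children. Therefore $Y\ge e^{-\kappa\tau}\operatorname{med}(Y_1,Y_2,Y_3)$, where the $Y_i$ are independent copies of $Y$ and $\operatorname{med}$ is the median. The same holds if all the infima are restricted to $t\le t_0$. The distribution function $\phi$ of the restricted variable then satisfies

$$
\phi(y)\le\mathbb E\min\{1,\ 3\phi(ye^{\kappa\tau})^2\}.
$$

Fix $0<a<\beta/\kappa$, so that $K_a=\mathbb Ee^{a\kappa\tau}$ is finite. Choose $y_0>0$ with $3\,\mathbb P(Y\le y_0)\le1/(2K_a)$. Then

$$
\min\{1,3\phi(y)^2\}\le\frac{\phi(y)}{2K_a}+\Big(\frac y{y_0}\Big)^a .
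$$

The supremum $B_a=\sup_yy^{-a}\phi(y)$ is finite, because the restricted variable is at least $e^{-\kappa t_0}$. The last two displays give $B_a\le B_a/2+K_ay_0^{-a}$, uniformly in $t_0$. Hence $\mathbb P(Y<y)=O(y^a)$. It follows that $1/\operatorname{med}(Y_1,Y_2,Y_3)$ has finite moments of every order below $2\beta/\kappa$.

We need a number $p$ with

$$
\frac{\alpha}{\alpha-\kappa}<p<\frac{2\beta}{\kappa}. \tag{18}
$$

Since $\kappa<\delta$, it exists as soon as $1/\alpha+1/(2\beta)\le1/\delta$. For $q=0$ this is an equality. For $0<q<1$, the elementary bounds $\alpha\ge2q/(1+q)$, $\beta\ge2q/(2-q)$ and $\delta\le q/\sqrt{1+q}$ give

$$
\frac1\alpha+\frac1{2\beta}\le\frac1q+\frac14<\frac1\delta .
$$

From here on $q=1$ may be included, with $\kappa=\ln2$, $Y=1$ and $\beta=\infty$.

Let $\sigma_\Delta$ be the time at which a triangle $\Delta$ is filled. For its three children, with time counted from $\sigma_\Delta$, let $Y_i$ be as above and let $M_i^*$ be the corresponding copy of $\sup_te^{-\alpha t}M_t$. Put

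$$
Z_\Delta=\frac{M_1^*+M_2^*+M_3^*}{\operatorname{med}(Y_1,Y_2,Y_3)},\qquad \Theta_l=\max_{\Delta\text{ of depth }l}e^{-(\alpha-\kappa)\sigma_\Delta}Z_\Delta,
$$

where the depth of a triangle is its number of ancestors. Doob's and Hölder's inequalities give $\mathbb EZ_\Delta^p<\infty$. Moreover, $Z_\Delta$ is independent of $\sigma_\Delta$. Bounding the maximum by a sum,

$$
\mathbb E\Theta_l^p\le C\big(3\,\mathbb Ee^{-p(\alpha-\kappa)\tau}\big)^l .
$$

The base is less than one by (18), so $\sum_l\Theta_l<\infty$ almost surely.

Color the sites of $A_t$ according to a set $S$. Call a filled triangle *split* if its corners and central site are not all alike. At least two children of a split triangle are mixed. The triangle therefore contains at least $e^{\kappa(t-\sigma_\Delta)}\operatorname{med}(Y_1,Y_2,Y_3)$ mixed faces, out of at most $e^{\alpha(t-\sigma_\Delta)}\sum_iM_i^*$ faces. Triangles of equal depth have disjoint interiors. So the split triangles of depth $l$ contain altogether at most $e^{(\alpha-\kappa)t}\Theta_l\,e(S)$ faces.

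Fix $k$, and take $t$ so large that all triangles of depth $k$ are filled. Mark one corner of each of them. Let $D(S)$ be the number of faces lying in those whose marked corner belongs to $S$. If a face has a corner whose color differs from that of the marked corner of its depth-$k$ ancestor, then it lies in a split triangle of depth at least $k$. Also, the degree of a site is its number of faces, plus one for the three outer corners. Consequently,

$$
\left|\frac1h-\max_S\frac{3\min(D(S),D(S^c))}{e(S)}\right|\le3e^{(\alpha-\kappa)t}\sum_{l\ge k}\Theta_l+3. \tag{19}
$$

The numerator depends only on the colors of the finitely many corners of depth-$k$ triangles, and it vanishes if these are all alike. For any other coloring of these corners, the least $e(S)$ is, up to one, the sum of $n(\Delta,P)$ over the mixed triangles of depth $k$. Here $P$ is the corner that differs from the other two.

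Apply (17) and the convergence of $e^{-\alpha t}M_t$ inside each of these triangles. The maximum in (19), multiplied by $e^{-(\alpha-\kappa)t}$, then has a finite limit almost surely. Letting $k\to\infty$ shows that $e^{-(\alpha-\kappa)t}/h$ also has a finite limit.

To see that this limit is positive, take two triangles of depth three with no common corner. For instance, take one whose corners are all interior sites of $\Delta_1$ or $v$, and one that lies inside $\Delta_3$ and avoids $v$. Put the corners of the first in $S$, and all other corners of depth-three triangles in $S^c$. Extend the coloring optimally inside the mixed triangles, and by a constant inside the others. Both $S$ and $S^c$ then contain a positive fraction of the sites, while $e(S)=O(e^{\kappa t})$. This completes the proof of (2).

It remains to prove the last assertions about the limit and the exponent. Let $U(\Delta,P)=\lim_te^{-\kappa(t-\sigma_\Delta)}n(\Delta,P)$. These variables have a common finite positive mean, and $U(\Delta,P)$ is independent of the waiting times of $\Delta$ and its ancestors. Put $w_i=e^{-\kappa\tau_i}$, where $\tau_i$ is the waiting time of $\Delta_i$. In the limit, (5) holds with $U$ on the left and with each $n(\Delta_i,\cdot)$ replaced by $w_iU(\Delta_i,\cdot)$.

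Let $M'_\infty$ be the copy of $M_\infty$ belonging to $\Delta_1$. The first route gives

$$
F_\infty\le(2/M'_\infty)^z\,\big[w_2U(\Delta_2,P_1)+w_3U(\Delta_3,P_1)\big].
$$

For $q<1$, the independent factors $w_2$ and $w_3$ can be arbitrarily small. The positive variable $F_\infty$ is therefore not constant.

Finally let $q=0$. For $i=2,3$, bound each $U(\Delta_i,\cdot)$ by its own first route. Let $w_{i0},w_{i1},w_{i2}$ be the factors of the children of $\Delta_i$ that contain, respectively, both outer corners of $\Delta_i$, only $P_1$, and only the other one. Condition on these nine factors $w$, choose the route with the smaller conditional mean, and divide by $\mathbb EU$. This gives

$$
1\le\mathbb E\min\Big\{\sum_{i=2,3}w_i(w_{i0}+w_{i1}),\ \ w_1+\sum_{i=2,3}w_i(w_{i0}+w_{i2})\Big\}=4(\mathbb Ew)^2-\mathbb E(Q-w_1)_+, \tag{20}
$$

where $Q=\sum_{i=2,3}w_i(w_{i1}-w_{i2})$. The middle expression decreases with $\kappa$. It is therefore enough to show that (20) fails at $\kappa=0.98$.

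At this value, $\mathbb Ew=1/1.98$ and $\mathbb Ew^2=1/2.96$, so $4(\mathbb Ew)^2<1.021$. The variable $Q$ is a sum of two independent symmetric terms bounded by one. Its moments satisfy

$$
0.1118<\mathbb EQ^2=4\,\mathbb Ew^2\operatorname{Var}w<0.1119,\qquad \mathbb EQ^4\le\mathbb EQ^2+\tfrac32(\mathbb EQ^2)^2<0.131 .
$$

We have $x-x^{50/49}\le1/(49e)<0.008$ on $[0,1]$, and $x-1\le4x^3/27$ for $x\ge0$. Hence

$$
\mathbb P(w\le x)=\min(1,x^{50/49})\ge x-0.008-\tfrac4{27}x^3 .
$$

Integrating from $0$ to $Q$ when $Q>0$, and using the symmetry of $Q$, we get

$$
\mathbb E(Q-w_1)_+\ge\tfrac12\Big(\tfrac12\mathbb EQ^2-0.008\sqrt{\mathbb EQ^2}-\tfrac1{27}\mathbb EQ^4\Big)>0.024 .
$$

The right side of (20) is then below $0.997$. Thus $\kappa<0.98$ and $z(0)<0.49$, which completes the proof of (3). In particular, the random Apollonian network has $h=o(N^{-0.51})$ almost surely, contrary to the conjecture of Ref. [11].

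Viewed as a supply system, the deterministic network can use every line leaving a corner at full capacity. Once there is any disorder in the growth, the usable fraction of those lines tends to zero as $N^{z-1/(\gamma-1)}$. The degree distribution then no longer gives the scale of the throughput. Viewed as a road system, the network can be cut into two macroscopic parts by closing of order $N^z$ roads, and no smaller order suffices. For $q<1$ this is far fewer than the number of roads meeting at a single corner.

We have shown that the flow capacity and the Cheeger constant of Apollonian networks obey exact power laws, governed by one exponent for each value of $q$. For $q<1$ we have not found this exponent in closed form. Its value, its dependence on $q$, and the distributions of the limits in (2) remain to be determined.
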